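\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Span}[1]{\langle#1\rangle}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}
\title{Unimodular Lie algebras with a calibrated $\Gtwo$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We complete the classification of the seven-dimensional unimodular Lie algebras that carry a calibrated $\Gtwo$-structure. The answer was known for nilpotent Lie algebras, more generally for those with non-trivial center, and for non-solvable ones. We prove that a solvable, centerless, unimodular Lie algebra has such a structure if and only if it is $\R\ltimes_A\C^3$ with $A\in\lie{sl}(3,\C)$ invertible, belongs to one further one-parameter family, or is one of eight isolated Lie algebras. We determine which of these give compact quotients, and deduce that exactly four unimodular Lie algebras carry an exact $\Gtwo$-structure.
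\end{abstract}

\vskip5pt{\small\textbf{MSC classification}: Primary 53C38; Secondary 53C10, 17B30, 22E25}
\vskip4pt{\small\textbf{Key words}: calibrated $\Gtwo$ forms, unimodular Lie algebras, solvmanifolds}\vskip10pt

\section{Introduction}
A $\Gtwo$-structure on a $7$-manifold is given by a $3$-form $\varphi$ of a certain open algebraic type, and it is called \emph{calibrated}, or closed, when $d\varphi=0$. No general criterion is known for a compact manifold to carry one. Beginning with the nilmanifold of Fern\'andez \cite{Fernandez}, many examples have been obtained from left-invariant forms on quotients $\Gamma\backslash G$ of a Lie group by a lattice. The existence of such a form is a question about the Lie algebra of $G$, which has to be unimodular \cite{Milnor}.

Conti and Fern\'andez \cite{CF} answered this question for nilpotent Lie algebras, of which exactly twelve occur. Their theorem has been extended in several directions. Freibert \cite{Freibert} treated almost abelian Lie algebras. Fino and Raffero \cite{FR} treated non-solvable unimodular Lie algebras, and Fino, Raffero and Salvatore \cite{FRS} treated unimodular Lie algebras with non-trivial center. This leaves the solvable centerless case, where the basic obstruction of \cite{CF}, a symplectic form on the quotient by a central vector, is not available. Partial results there concern nilradical $\R^4$ \cite{FReternal}, nilradical $\lie{h}_3\oplus\R^3$ \cite{FreibertSwann}, and exact forms \cite{FFR,FreibertSalamon,FMR}.

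\smallskip
In this paper we settle the remaining case, and so extend the classification of \cite{CF} to all unimodular Lie algebras (Theorems~\ref{thm:centerless} and~\ref{thm:all}). We show that the solvable, centerless, unimodular Lie algebras with a calibrated $\Gtwo$-structure are the almost abelian ones
\[\lie{a}_A=\R\ltimes_A\C^3,\qquad A\in\lie{sl}(3,\C),\quad\det A\neq0,\]
and the following, where we list $(de^1,\dotsc,de^7)$, with $t\geq0$ and $\varepsilon\in\{0,1\}$:
\begin{align*}
\lie{p}_1^t&=(e^{17}+te^{27},\ e^{27}-te^{17},\ -3e^{37}-te^{47},\ -3e^{47}+te^{37},\ 2e^{57},\ e^{12}+2e^{67},\ 0),\\
\lie{p}_2^\varepsilon&=(e^{17},\ e^{27},\ -2e^{37},\ e^{13}-e^{47},\ e^{14},\ e^{15}+e^{67}+\varepsilon e^{27},\ 0),\\
\lie{p}_3&=(e^{17},\ 3e^{27},\ -3e^{37},\ e^{13}-2e^{47},\ e^{23},\ e^{15}+e^{24}+e^{67},\ 0),\\
\lie{p}_4&=(4e^{17},\ 8e^{27},\ -9e^{37},\ e^{13}-5e^{47},\ e^{14}+e^{23}-e^{57},\ e^{15}+e^{24}+3e^{67},\ 0),\\
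\lie{p}_5&=(e^{17},\ 0,\ e^{23},\ e^{13}+e^{24}+e^{47},\ -e^{25},\ -e^{26}-2e^{67},\ 0),\\
\lie{p}_6&=(4e^{17},\ 0,\ e^{23}-3e^{37},\ e^{13}+e^{24}+e^{47},\ -e^{25}-3e^{57},\ e^{15}-e^{26}+e^{67},\ 0),\\
\lie{p}_7&=(e^{17},\ 0,\ e^{23},\ e^{13}+e^{24}+e^{47},\ e^{14}+e^{25}+2e^{57},\ -3e^{26}-4e^{67},\ 0),\\
\lie{p}_8&=(0,\ 0,\ e^{13},\ e^{24},\ e^{57},\ -e^{16}-e^{26}-e^{67},\ 0).
\end{align*}
Here $\lie{p}_4$ and $\lie{p}_7$ are the two examples of Fern\'andez, Fino and Raffero \cite{FFR}, and $\lie{p}_8$ is the Lie algebra for which Kath and Lauret \cite{KathLauret} found a lattice. The family $\lie{p}_1^t$ lies in the class studied in \cite{FreibertSwann}. We have not found $\lie{p}_2^\varepsilon$, $\lie{p}_3$, $\lie{p}_5$ or $\lie{p}_6$ in the literature on calibrated $\Gtwo$-structures.

Two consequences follow. Among solvable centerless groups, compact quotients arise only from $\lie{a}_A$ and $\lie{p}_8$ (Corollary~\ref{cor:lattices}). Moreover, exactly four unimodular Lie algebras have an exact $\Gtwo$-structure, and one of them is not solvable (Corollary~\ref{cor:exact}). We do not consider non-unimodular Lie algebras, or forms that are not invariant.

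The proof needs no classification of solvable Lie algebras and no computer calculation. We restrict $\varphi$ to the nilradical and contract it with central vectors of the nilradical. This produces cohomology classes of smaller nilpotent Lie algebras whose weights are prescribed and whose products cannot vanish, and very few weight systems are compatible with both conditions. For existence we use the description of a $\Gtwo$ form along a coassociative subspace by a definite triple of $2$-forms, familiar from the theory of coassociative fibrations \cite{Baraglia,Donaldson}.

\section{Calibrated $\Gtwo$-structures, ideals and obstructions}
\label{sec:obstructions}
A \emph{$\Gtwo$ form} on a $7$-dimensional real vector space is a $3$-form that equals
\begin{equation}\label{eqn:form}
e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}
\end{equation}
in some coframe. These forms make up an open set. A calibrated (resp.\ exact) $\Gtwo$-structure on a Lie algebra is a $\Gtwo$ form that is closed (resp.\ exact) for the Chevalley--Eilenberg differential, with the convention $d\alpha(x,y)=-\alpha([x,y])$.

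\begin{lemma}\label{lemma:linear}
Let $\varphi$ be a $3$-form on a $7$-dimensional space $E$.
\begin{enumerate}
\item[(i)] If $\varphi$ is a $\Gtwo$ form, its restriction $\psi$ to a hyperplane is the real part of a complex volume form for a complex structure $J$. For $X\neq0$ in the hyperplane, $X\hook\psi$ has rank four and kernel $\Span{X,JX}$, and $\varphi(H,X,JX)\neq0$ for every $H$ outside the hyperplane.
\item[(ii)] If $\varphi$ is a $\Gtwo$ form, its restriction to a $5$-dimensional subspace is $\xi\wedge\sigma$, where $\xi$ is a nonzero $1$-form and $\sigma$ is non-degenerate on $\ker\xi$.
\item[(iii)] Suppose that $\varphi$ vanishes on a $4$-dimensional subspace $W$, and define a quadratic form on $E/W$ by
\[\kappa(x)=\bigl((x\hook\varphi)|_W\bigr)^2\in\Lambda^4W^*.\]
If $\varphi$ is a $\Gtwo$ form, then $\kappa$ is definite. If $\kappa$ is definite, then $\varphi+v$ is a $\Gtwo$ form for some $v\in\Lambda^3(E/W)^*$.
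\end{enumerate}
\end{lemma}
\begin{proof}
The group $\Gtwo$ is transitive on hyperplanes, on $5$-planes, and on the $4$-planes where \eqref{eqn:form} vanishes \cite{HarveyLawson}. So (i), (ii) and the first part of (iii) can be read off from \eqref{eqn:form}.

Assume that $\kappa$ is definite. Choose a complement to $W$ and write $\varphi=\varphi_1+\varphi_2+\varphi_3$, with $\varphi_k$ of degree $k$ in $(E/W)^*$. Since $\GL(W)$ is transitive on definite $3$-planes in $\Lambda^2W^*$, there is a coframe in which $W=\Span{e_3,\dotsc,e_6}$ and $\varphi_1+e^{127}$ is \eqref{eqn:form}. Multiplying $e^1,e^2,e^7$ by $\lambda^2$ and $e^3,\dotsc,e^6$ by $\lambda^{-1}$ turns $\varphi+\lambda^{-6}e^{127}$ into $\varphi_1+e^{127}+\lambda^3\varphi_2+\lambda^6\varphi_3$. This is a $\Gtwo$ form for small $\lambda$.
\end{proof}

We let an endomorphism $D$ act on forms by $D\alpha=\alpha(D\cdot,\dotsc,\cdot)+\dots+\alpha(\cdot,\dotsc,D\cdot)$. Its eigenvalues are called \emph{weights}, and weight spaces are generalized eigenspaces. Thus dual basis vectors have equal weights. We write $x\cdot\alpha$ for the action of $\ad x$. If $\alpha$ is a closed form and $\lie{k}$ is an ideal, Cartan's formula gives
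\begin{equation}\label{eqn:Cartan}
x\cdot(\alpha|_{\lie{k}})=-d\bigl((x\hook\alpha)|_{\lie{k}}\bigr).
\end{equation}

\begin{lemma}\label{lemma:ideal}
Let $\varphi$ be a calibrated $\Gtwo$-structure on $\lie{g}$, and let $W$ be a $4$-dimensional abelian ideal. Suppose that $\varphi$ is exact, or that some semisimple $\ad H$ is invertible on $\Lambda^3W^*$ and on $(\lie{g}/W)^*\otimes\Lambda^2W^*$. Then there is $u\in\Lambda^2W^*$ such that $x\mapsto(x\cdot u)^2$ is definite on $\lie{g}/W$.
\end{lemma}
\begin{proof}
We can write $\varphi=\varphi_0+d\beta$ with $\varphi_0(\cdot,W,W)=0$. In the first case take $\varphi_0=0$. In the second take the component of weight zero, the other components being exact by \eqref{eqn:Cartan}. Then $\varphi|_W=0$ and $(x\hook\varphi)|_W=-x\cdot(\beta|_W)$, so Lemma~\ref{lemma:linear}(iii) applies.
\end{proof}

If $V$ is a central subspace of a Lie algebra $\lie{k}$, there is a map
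\[\delta\colon V^*\to H^2(\lie{k}/V),\]
obtained by extending a linear form to $\lie{k}$ and applying $d$. It commutes with the derivations that preserve $V$, and it vanishes exactly when $V$ is a direct summand of $\lie{k}$.

For nilpotent Lie algebras we write $12$ in place of $e^{12}$. We set $\lie{h}_3=(0,0,12)$ and $\lie{f}_4=(0,0,12,13)$, so that the nilpotent Lie algebras of dimension four are $\R^4$, $\lie{h}_3\oplus\R$ and $\lie{f}_4$. The non-abelian ones of dimension five are $\lie{m}_1,\dotsc,\lie{m}_8$ of Table~\ref{table:five} in the Appendix \cite{Magnin}. In each row of that table the weights are distinct linear forms in the parameters, so the diagonal derivations form a maximal torus. Maximal tori are conjugate over $\C$. Hence every commuting family of semisimple derivations takes the tabulated form in a suitable complex basis.

\smallskip
In Sections~\ref{sec:higher} and~\ref{sec:one}, $\lie{g}$ is a solvable, centerless, unimodular Lie algebra with a calibrated $\Gtwo$-structure $\varphi$. We denote its nilradical by $\lie{n}$ and put $\psi=\varphi|_{\lie{n}}$. A one-dimensional ideal of weight zero would be central, so $\lie{g}$ has none.

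\section{Higher codimension case}
\label{sec:higher}
\begin{proposition}\label{prop:higher}
If $\lie{n}$ has codimension $r\geq2$, then $\lie{g}$ is isomorphic to $\lie{p}_5$, $\lie{p}_6$, $\lie{p}_7$ or $\lie{p}_8$.
\end{proposition}
\begin{proof}
Let $\lie{c}$ be a Cartan subalgebra, so that $\lie{g}=\lie{c}+\lie{n}$. The weights of $\lie{c}$ on $\lie{n}\otimes\C$ are linear forms on $\lie{g}/\lie{n}$. They span a space of dimension $r$ and their sum is zero, so $\dim\lie{n}\geq4$. The semisimple parts of the elements of $\ad\lie{c}$ are commuting derivations with the same weights. If the weights are distinct and nonzero, then $\lie{c}$ is abelian, it acts semisimply, and $\lie{g}=\lie{c}\ltimes\lie{n}$.

\smallskip
\emph{Suppose $\dim\lie{n}=4$.} The weights of $\lie{h}_3\oplus\R$ have the form $a,b,a+b,c$, and those of $\lie{f}_4$ the form $a,b,a+b,2a+b$. With sum zero they cannot span three dimensions. So $\lie{n}$ is abelian, and the vanishing of the sum is the only relation among its weights. Thus $\lie{c}$ is the traceless part of $\R^4$, $\R^2\oplus\C$ or $\C^2$, acting on itself by multiplication. The first case is $\lie{p}_8$. In the other two, Lemma~\ref{lemma:ideal} applies with $W=\lie{n}$ and $H\in\lie{c}$ generic.

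For $\R^2\oplus\C$, take $x=(0,0,i)$ and $y=(1,-1,0)$. Both annihilate $\Lambda^2(\R^2)^*$ and $\Lambda^2\C^*$. On the remaining summand of $\Lambda^2W^*$ they are skew for the wedge product, with squares $-1$ and $+1$. Hence $(x\cdot u)^2=-(y\cdot u)^2$ for every $u$, a contradiction.

For $\C^2$, with coordinates $z,w$, the images of $(i,i)$ and $(i,-i)$ in $\Lambda^2W^*$ are spanned by the real and imaginary parts of $z\wedge w$ and of $z\wedge\bar w$ respectively. These planes are definite of opposite signs, again a contradiction.

\smallskip
\emph{Suppose $\dim\lie{n}=5$}, so that $r=2$. By \eqref{eqn:Cartan}, the class $[\psi]\in H^3(\lie{n})$ is invariant.

If $\lie{n}$ is abelian, then $\psi=\xi\wedge\sigma$ is itself invariant. Since $\xi$ is determined up to scale by $\xi\wedge\psi=0$, the space $W=\ker\xi$ is an ideal. If $\lambda$ is the weight of $\lie{n}/W$, then $\sigma|_W$ has weight $-\lambda$, and the trace on $W$ is $-2\lambda$. Unimodularity gives $\lambda=0$. So the weights of $W$ are $\pm a,\pm b$, with $a,b$ independent. The zero weight space of $\lie{n}$ is then a one-dimensional ideal, which is excluded.

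For $\lie{m}_2$ the trace is $3c$, so the center of $\lie{n}$ has weight zero, which is also excluded. For $\lie{m}_5,\dotsc,\lie{m}_8$ the trace condition leaves at most one parameter. It remains to consider $\lie{m}_1$, $\lie{m}_3$ and $\lie{m}_4$.

For $\lie{m}_1$, write $\psi=\pi\hook e^{12345}$ with $\pi=\sum\pi_{ij}\,e_i\wedge e_j$. Then $\pi\wedge\pi\neq0$ by Lemma~\ref{lemma:linear}(ii), and $d\psi=0$ means $\pi_{12}=0$. The exact forms correspond to $e_3\wedge e_4$ and $e_3\wedge e_5$, so every other monomial occurring in $\pi$ has weight zero. Up to the symmetries $1\leftrightarrow2$ and $4\leftrightarrow5$, one of
\[\pi_{13}\pi_{24},\qquad\pi_{14}\pi_{25},\qquad\pi_{13}\pi_{45},\qquad\pi_{14}\pi_{35}\]
is nonzero. The first three give respectively $2a+b=b+c=0$, $a+c=b+d=0$ and $2a+b=c+d=0$. Together with $2a+2b+c+d=0$, each leaves a single parameter. So the fourth holds, and the weights are
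\[a,\quad b,\quad a+b,\quad -a,\quad -a-2b.\]
Complex conjugation permutes the weights of $\lie{n}$ modulo its center, namely $a$ and $b$. It cannot exchange them, because $-b$ is not a weight. Hence the weights are real and $\lie{g}\cong\lie{p}_5$.

For $\lie{m}_4$, the trace gives $c=-4a-3b$. The weights $a+b$ and $2a+b$ belong to one-dimensional quotients of the lower central series, so they are real. Hence $\lie{g}\cong\lie{p}_7$.

For $\lie{m}_3$, the trace condition shows that the weights are
\[4p,\quad -3p+q,\quad -3p-q,\quad p+q,\quad p-q,\]
with $p$ real and $q$ real or imaginary. If $q$ is real, $\lie{g}\cong\lie{p}_6$. Otherwise there are a real basis with the structure equations of $\lie{m}_3$ and elements $H,R\in\lie{c}$ such that $H$ acts with weights $4,-3,-3,1,1$, while $R$ kills $e_1$ and multiplies $e^2+ie^3$ and $e^4+ie^5$ by $i$. Lemma~\ref{lemma:ideal} applies to $H$ and $W=\Span{e_2,\dotsc,e_5}$. The image of $e_1$ in $\Lambda^2W^*$ is $\Span{e^{23},e^{25}-e^{34}}$, and that of $R$ is $\Span{e^{24}-e^{35},e^{25}+e^{34}}$. Squares are non-positive multiples of $e^{2345}$ on the first space and non-negative multiples on the second, a contradiction.
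\end{proof}

\section{Codimension one case}
\label{sec:one}
Now let $\lie{g}=\R H\ltimes\lie{n}$. Put $D=\ad H|_{\lie{n}}$ and $\omega=(H\hook\varphi)|_{\lie{n}}$, and let $J$ be as in Lemma~\ref{lemma:linear}(i). The derivation $D$ is traceless, and it is invertible on the center $\lie{z}$ of $\lie{n}$. We are free to rescale $H$ and to add an element of $\lie{n}$ to it. The equation $d\varphi=0$ reads $d\psi=0$, $D\psi=-d\omega$; explicitly, the second condition is
\begin{equation}\label{eqn:main}
(D\psi)(x,y,z)=\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y).
\end{equation}
For $X\in\lie{z}$, set $\sigma_X=X\hook\psi$ and $\theta_X=X\hook\omega$. Then
\begin{equation}\label{eqn:sigma}
d\sigma_X=0,\qquad D\sigma_X+\sigma_{DX}=d\theta_X.
\end{equation}
Contracting the second equation with $JX$, we obtain:
\begin{equation}\label{eqn:plane}
\text{if $X\in\lie{z}$ is an eigenvector and $[JX,\lie{n}]\subset\R X$, then $D$ preserves $\Span{X,JX}$.}
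\end{equation}

If $\dim\lie{z}\geq2$, then $\lie{z}$ contains a $D$-invariant plane $V$. We distinguish two cases, according to whether $V$ is a complex line. In both, $s$ denotes the trace of $D$ on $V$.

\begin{lemma}\label{lemma:complex}
Let $V\subset\lie{z}$ be a $D$-invariant plane with $JV=V$. Then $\lie{n}$ is abelian or isomorphic to $\lie{h}_3\oplus\R^3$. If moreover $0\neq[\lie{n},\lie{n}]\subset V$, then $\lie{g}\cong\lie{p}_1^t$ for some $t\geq0$.
\end{lemma}
\begin{proof}
Let $\lie{q}=\lie{n}/V$. For nonzero $X\in V$, the form $\sigma_X$ descends to a symplectic form on $\lie{q}$. Define $\Sigma,T\in V^*\otimes H^2(\lie{q})$ by
\[\Sigma(X)=[\sigma_X],\qquad T(X)=\delta(\theta_X|_V).\]
Since $\omega|_V$ is nonzero and has weight $s$, we have $T(V)=\delta(V^*)$ and, using \eqref{eqn:sigma},
\[D\Sigma=T,\qquad DT=sT.\]
The quadratic form $Q(X)=\Sigma(X)^2$, with values in $H^4(\lie{q})\cong\R$, is definite. The weight of $H^4(\lie{q})$ is $-s$. So $D$ acts on $Q$ as the traceless map $B=D|_V-s/2$ acts on quadratic forms, with eigenvalues $0,\pm2\mu$, where $\pm\mu$ are those of $B$.

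We claim that $DQ=0$. If $s=0$, then $D^3Q=0$, and $B$ is invertible and therefore semisimple; the claim follows. If $s\neq0$, then $\Sigma_0=\Sigma-T/s$ satisfies $D\Sigma_0=0$, so $Q$ is a sum of eigenvectors with eigenvalues in $\{0,s,2s\}$. Were $\mu$ real and nonzero, the definite form $Q$ would have nonzero components for both $2\mu$ and $-2\mu$, which is impossible. So $0$ is the only real eigenvalue, and the claim follows again.

From $DQ=D^2Q=0$ we obtain $\Sigma(X)T(X)=T(X)^2=0$ for all $X\in V$. Take a basis $X_1,X_2$ of $V$ and dual $1$-forms $\eta^1,\eta^2$ on $\lie{n}$. Then $\psi-\sum\eta^a\wedge\sigma_{X_a}$ is a form on $\lie{q}$, so $d\psi=0$ gives $\sum[d\eta^a][\sigma_{X_a}]=0$. This says that $\Sigma(X_1)T(X_2)=\Sigma(X_2)T(X_1)$. Therefore $T(V)$ is a null subspace of $H^2(\lie{q})$, orthogonal to the definite plane $\Sigma(V)$.

The product on $H^2(\lie{q})$ has signature $(3,3)$, $(2,2)$, $(1,1)$ for $\lie{q}=\R^4$, $\lie{h}_3\oplus\R$, $\lie{f}_4$ respectively. So $\lie{q}\neq\lie{f}_4$. If $\lie{q}=\lie{h}_3\oplus\R$, then $\delta=0$. If $\lie{q}=\R^4$, then $\delta(V^*)$ is zero or spanned by a decomposable form $\tau$. This proves the first statement.

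If $0\neq[\lie{n},\lie{n}]\subset V$, then $\lie{q}=\R^4$, $\tau\neq0$ and $\ker\tau=\lie{z}/V$. The map $B$ is skew for $Q$ and preserves the line $[\lie{n},\lie{n}]$, so $B=0$. Rescale $H$ so that $D|_V=2$. Then $D\tau=2\tau$, and $D=-2$ on $\Sigma_0(V)$. The plane $\Sigma_0(V)$ is definite and orthogonal to $\tau$. So it is spanned by the real and imaginary parts of a $(2,0)$-form for some complex structure on $\lie{q}$, and $\tau$ has type $(1,1)$. As $D+1$ annihilates the $(2,0)$-form, it lies in $\lie{sl}(2,\C)$.

Now $\ker\tau$ is an invariant complex line. Since $D\tau=2\tau$, the map $D$ acts on $\lie{q}/\ker\tau$ as $1+it$ for some real $t$, and hence on $\ker\tau$ as $-3-it$. The real parts $1,-3,2$ are distinct, so $\lie{n}$ is the direct sum of three invariant planes. This is $\lie{p}_1^{|t|}$.
\end{proof}

\begin{lemma}\label{lemma:real}
Let $V\subset\lie{z}$ be a $D$-invariant plane with $JV\neq V$. Then $\lie{n}$ is abelian, or $\lie{n}\cong\lie{h}_3\oplus\R^3$, or $\lie{g}\cong\lie{p}_2^\varepsilon$.
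\end{lemma}
\begin{proof}
Let $X_1,X_2$ be a basis of $V$, and let $a,b\neq0$ be the weights of $V$, so that $s=a+b$. The $1$-form $\xi=\psi(X_1,X_2,\cdot)$ is nonzero and closed, and $D\xi=-s\xi$ by \eqref{eqn:sigma}. Thus $\lie{k}=\ker\xi\subset\lie{n}$ is an ideal of $\lie{g}$, and $D$ is traceless on the three-dimensional quotient $\lie{r}=\lie{k}/V$. Adding an element of $\lie{n}$ to $H$, we arrange that $\omega(X_1,X_2)=0$. Fix $e\in\lie{n}\setminus\lie{k}$ of weight $-s$. It shifts the weights of vectors by $-s$ and those of forms by $s$.

For nonzero $X\in V$, the restriction $\sigma_X|_{\lie{k}}$ is nonzero, because $\sigma_X$ has rank four, and it descends to $\lie{r}$. Let $\Sigma(X)\in H^2(\lie{r})$ be its class, and let $\delta\colon V^*\to H^2(\lie{r})$ be the map associated with $\lie{k}$. Then
\[D\Sigma(X)=-\Sigma(DX),\qquad e\cdot\Sigma(V)=\delta(V^*).\]
The first equation follows from \eqref{eqn:sigma}, since $\theta_X|_V=0$. The second follows from \eqref{eqn:Cartan} applied to $\sigma_X$, since $X\mapsto(e\hook\sigma_X)|_V$ is an isomorphism onto $V^*$.

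\smallskip
\emph{Suppose that $\lie{r}$ is abelian.} Then $\Sigma$ is injective. So $\Lambda^2\lie{r}^*$ has weights $-a,-b,s$, and $\lie{r}$ has weights $a,b,-s$. If $s\neq0$, neither $a$ nor $b$ is a weight of $\Lambda^2\lie{r}^*$, so $\delta=0$. If $s=0$, the nilpotent operator $e$ preserves the three distinct weight lines of $\Lambda^2\lie{r}^*$, so again $\delta=0$. Hence $\lie{k}$ is abelian, with weights $a,a,b,b,-s$.

If $s=0$, the zero weight space of $\lie{k}$ is a one-dimensional ideal, which is excluded. So $s\neq0$, and neither $a-s=-b$ nor $b-s=-a$ is a weight of $\lie{k}$. It follows that $\ad e$ has rank at most one, and $\lie{n}$ is abelian or $\lie{h}_3\oplus\R^3$.

\smallskip
\emph{Suppose that $\lie{r}\cong\lie{h}_3$.} Its weights are $w,-w,0$, the last on $[\lie{r},\lie{r}]$, and $H^2(\lie{r})$ has weights $\pm w$. If $\delta=0$, then $[\lie{k},\lie{k}]$ is a one-dimensional ideal of weight zero. So $\delta\neq0$. In particular $\Sigma\neq0$, which gives $w\neq0$. The nilpotent operator $e$ is nonzero on $\Sigma(V)$. Choosing the sign of $w$ suitably, $\Sigma(V)$ contains the line of weight $-w$, and $e$ maps it to the line of weight $w$. Therefore $s=2w$ and $w\in\{a,b\}$, so $a=b=w$. We normalize $w=1$.

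Take $e_1\in\lie{k}\setminus V$ of weight $1$, and set
\[e_3=e,\qquad e_4=[e_3,e_1],\qquad e_5=[e_4,e_1],\qquad e_6=[e_5,e_1].\]
These vectors have weights $-2,-1,0,1$. We have $e_4\neq0$ because $e$ acts non-trivially on $\lie{r}$, and $e_5\neq0$ because $\lie{r}$ is not abelian. The weights and nilpotency force $e_3,e_4,e_5$ to commute. So $e_6$, which lies in $V$, is nonzero because $\delta\neq0$. Completing it to a basis $e_2,e_6$ of $V$, we find $\lie{n}=(0,0,0,13,14,15)$. After adding a multiple of $e_5$ to $H$,
\[De_6=e_6,\qquad De_2=e_2+\varepsilon e_6,\qquad De_1=e_1+\alpha e_2.\]
Equation \eqref{eqn:main} on $(e_1,e_3,e_6)$ and on $(e_1,e_4,e_5)$ gives
\[\alpha\,\psi(e_2,e_3,e_6)=-\omega(e_4,e_6)=\alpha\,\psi(e_2,e_4,e_5).\]
On the other hand, $d\sigma_{e_2}(e_1,e_3,e_5)=0$ gives $\psi(e_2,e_4,e_5)=-\psi(e_2,e_3,e_6)$, and this number is nonzero because $\xi(e_3)\neq0$. Hence $\alpha=0$. Rescaling $e_2$, we obtain $\lie{p}_2^\varepsilon$ with $\varepsilon\in\{0,1\}$.
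\end{proof}

\begin{proposition}\label{prop:large}
If $\dim\lie{z}\geq2$, then $\lie{g}$ is isomorphic to some $\lie{a}_A$, $\lie{p}_1^t$ or $\lie{p}_2^\varepsilon$.
\end{proposition}
\begin{proof}
By the two lemmas, we may assume that $\lie{n}$ is abelian or $\lie{h}_3\oplus\R^3$. In the first case \eqref{eqn:main} says that $D\psi=0$, that is, $D\in\lie{sl}(3,\C)$, as in \cite{Freibert}.

In the second, let $X$ span $[\lie{n},\lie{n}]$. Evaluating $d\psi=0$ on four vectors, two of them in $\lie{z}$, shows that $\sigma_X$ vanishes on $\lie{z}$. Thus $\lie{z}$ is a maximal isotropic subspace for $\sigma_X$, and it contains the kernel $\Span{X,JX}$. By \eqref{eqn:plane}, the last part of Lemma~\ref{lemma:complex} applies to this plane.
\end{proof}

We now turn to the case $\lie{z}=\R X$, and normalize $DX=X$. Put $\lie{m}=\lie{n}/\lie{z}$, $\sigma=\sigma_X$ and $F=d\eta$, where $\eta(X)=1$. The trace of $D$ on $\lie{m}$ is $-1$. Both $F$ and $\sigma$ are closed $2$-forms on $\lie{m}$. In $H^2(\lie{m})$ we have $D[F]=[F]$ and, by \eqref{eqn:sigma}, $D[\sigma]=-[\sigma]$. The kernel of $\sigma$ on $\lie{m}$ is spanned by $Y=JX$. Since $\dim\lie{z}=1$, the map $Z\mapsto Z\hook F$ is injective on the center of $\lie{m}$.

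\begin{lemma}\label{lemma:central}
The vector $Y$ is central in $\lie{m}$.
\end{lemma}
\begin{proof}
If not, contraction with $\sigma$ is also injective on the center of $\lie{m}$. Central vectors annihilate exact $2$-forms. Use Table~\ref{table:five} for the semisimple part of $D$. For each central basis vector $Z$, the tabulated classes not annihilated by $Z$ must then include one of weight $1$ and one of weight $-1$.

The Lie algebra $\lie{m}$ is not abelian, as $F$ is degenerate in odd dimension. For $\lie{m}_2$, $\lie{m}_4$ and $\lie{m}_5$, taking $Z=e_5,e_4,e_5$ respectively, there is at most one such class. For $\lie{m}_8$, all the weights are positive multiples of $a$.

For $\lie{m}_6$ the trace is $5(a+b)$, so the three weights of $H^2$ are an arithmetic progression with middle term $-2/5$. They cannot include both $1$ and $-1$.

For $\lie{m}_7$ we need $\{4a+b,3a+2b\}=\{1,-1\}$. Then $7a+3b=0$, and the trace $7a+4b=-1$ gives $b=-1$, $a=3/7$. But then $4a+b=5/7$.

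For $\lie{m}_1$, taking $Z=e_3$ gives $\{2a+b,a+2b\}=\{1,-1\}$. So $a+b=0$, and the trace gives $c+d=-1$. Hence $e^{45}$ does not occur in $F$. Then $F$ maps the three-dimensional center into $\Span{e^1,e^2}$, contradicting injectivity.

For $\lie{m}_3$, put $l=a+b+c$, so that the trace is $a+2l=-1$. Each of the sets $\{2a+b,a+2b,l\}$ and $\{2a+c,a+2c,l\}$ contains $1$ and $-1$. If $l\neq\pm1$, this forces $a=\pm1$ and $b=c=-a$, so that $l=\mp1$ after all. If $l=1$, then $a=-3$, $b+c=4$ and $b,c\in\{1,5\}$, which is impossible. If $l=-1$, then $a=1$, $b+c=-2$ and $b,c\in\{0,-1\}$, so $b=c=-1$. In that case $[F]\in\Span{e^{14},e^{15}}$, and $F$ is not injective on $\Span{e_4,e_5}$.
\end{proof}

\begin{proposition}\label{prop:small}
If $\dim\lie{z}=1$, then $\lie{g}$ is isomorphic to $\lie{p}_3$ or $\lie{p}_4$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:central} and \eqref{eqn:plane}, $V=\Span{X,Y}$ is an ideal of $\lie{g}$. Let $\nu$ be the weight of $Y$ in $\lie{m}$. On $\lie{q}=\lie{n}/V$ the trace of $D$ is $-1-\nu$, and $\sigma$ is symplectic. By \eqref{eqn:sigma},
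\begin{equation}\label{eqn:class}
(D+1)[\sigma]\in\delta\bigl((\R Y)^*\bigr)\subset H^2(\lie{q}),
\end{equation}
where $\delta$ is associated with $\lie{m}$. So $[\sigma]\in H^2(\lie{q})$ has components of weights $-1$ and $\nu$ only. Its square is nonzero and has weight $-1-\nu$. Hence $-1-\nu\in\{-2,\nu-1,2\nu\}$, that is,
\[\nu\in\{1,\,0,\,-1/3\}.\]

The form $\gamma=Y\hook F$ is a nonzero closed $1$-form on $\lie{q}$. Applying $D$ to $[Y,x]=-\gamma(x)X$ gives $D\gamma=(1-\nu)\gamma$. Since $\psi-\eta\wedge\sigma$ is a form on $\lie{m}$, the equation $d\psi=0$ shows that $F\wedge\sigma$ is exact on $\lie{m}$. Contracting with $Y$, we see that the nonzero form $\gamma\wedge\sigma$ is exact on $\lie{q}$. In particular $\lie{q}$ is not abelian.

Suppose $\lie{q}=\lie{f}_4$, with weights $a,b,a+b,2a+b$. Both generators $e^{14},e^{23}$ of $H^2(\lie{q})$ occur in $[\sigma]$. So their weights $3a+b$ and $a+2b$ lie in $\{-1,\nu\}$, and they add up to $-1-\nu$. For $\nu=1$ we get $(a,b)=(-\frac15,-\frac25)$. For $\nu=0$ we get $(-\frac25,\frac15)$ or $(\frac15,-\frac35)$. For $\nu=-\frac13$ we get $(-\frac1{15},-\frac2{15})$. In no case is $a$ or $b$ equal to the weight $1-\nu$ of $\gamma$, a contradiction.

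Thus $\lie{q}\cong\lie{h}_3\oplus\R$. Let $e_4$ span its commutator. The exact $3$-forms are the multiples of $e_4\hook\sigma^2$, so $\gamma$ is a multiple of $e_4\hook\sigma$, and it vanishes on the center of $\lie{q}$. It follows that the weights of $\lie{q}$ are real. Choose a basis of eigenvectors for the semisimple part of $D$ such that $\lie{q}=(0,0,0,13)$ and $\gamma\in\R e^1$. Then $e^{34}$ does not occur in $\sigma$, so both $e^{14}$ and $e^{23}$ do. Their weights lie in $\{-1,\nu\}$ and add up to $-1-\nu$, while $e_1$ has weight $1-\nu$. This leaves four possibilities:
\[\begin{array}{|c|c|c|c|}
\hline
\nu&\text{weights of }e_1,\dotsc,e_4&\text{closed $e^{ij}$ of weight }\nu&e^{ij}\text{ of weight }1\\
\hline
1&0,\ 0,\ -1,\ -1&\text{none}&\text{none}\\
0&1,\ 1,\ -2,\ -1&e^{14}&\text{none}\\
0&1,\ 3,\ -3,\ -2&e^{23}&e^{24}\\
-1/3&4/3,\ 8/3,\ -3,\ -5/3&e^{14},\ e^{23}&e^{24}\\
\hline
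\end{array}\]
Lift the basis to eigenvectors in $\lie{n}$, and complete it by eigenvectors $e_5\in V$ and $e_6\in\R X$. After scaling, $de^5$ is a combination of the forms in the third column, and $de^6-e^{15}$ is a combination of those in the fourth. In the first two rows $e_2$ is therefore central in $\lie{n}$, contrary to $\dim\lie{z}=1$. In the last two,
\[de^4=e^{13},\qquad de^5=g'e^{14}+ge^{23},\qquad de^6=e^{15}+fe^{24}.\]
Here $f=g$ by the Jacobi identity, and $g\neq0$ because $e_2$ is not central.

In the third row $g'=0$. The only repeated weight is that of $e_1$ and $e_6$, so the nilpotent part of $D$ is a multiple of $\ad e_5$ and can be removed. We obtain $\lie{p}_3$.

In the fourth row the weights are distinct. Moreover $g'\neq0$ by \eqref{eqn:class}, since $e^{14}$ occurs in $[\sigma]$ with weight different from $-1$. Rescaling the basis and multiplying $H$ by $3$, we obtain $\lie{p}_4$.
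\end{proof}

\section{The classification}
\begin{theorem}\label{thm:centerless}
A seven-dimensional solvable, centerless, unimodular Lie algebra has a calibrated $\Gtwo$-structure if and only if it is isomorphic to $\lie{a}_A$ for some invertible $A\in\lie{sl}(3,\C)$, or to one of
\[\lie{p}_1^t\ (t\geq0),\quad\lie{p}_2^0,\quad\lie{p}_2^1,\quad\lie{p}_3,\quad\lie{p}_4,\quad\lie{p}_5,\quad\lie{p}_6,\quad\lie{p}_7,\quad\lie{p}_8.\]
The latter are pairwise non-isomorphic, and none of them is almost abelian.
\end{theorem}
\begin{proof}
A centerless Lie algebra is not nilpotent, so necessity follows from Propositions~\ref{prop:higher}, \ref{prop:large} and~\ref{prop:small}.

Conversely, the listed Lie algebras are solvable and unimodular. They are centerless because no weight on the center of the nilradical is zero. On $\lie{a}_A$ the form \eqref{eqn:form} is closed, if we take $e^1+ie^2$, $e^3+ie^4$, $e^5+ie^6$ as coordinates on $\C^3$. In each $\lie{p}_i$, the subspace $W=\Span{e_3,\dotsc,e_6}$ is an abelian ideal, so $e^{127}$ is closed. Table~\ref{table:forms} gives a closed $3$-form $\phi$ that vanishes on $W$ and has $\kappa$ definite. By Lemma~\ref{lemma:linear}(iii), adding a suitable multiple of $e^{127}$ yields a calibrated $\Gtwo$-structure.

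Finally, the nilradicals of $\lie{p}_1,\dotsc,\lie{p}_8$ are pairwise non-isomorphic, and none is $\R^6$. The parameter $t$ is determined by the ratios of the weights. The parameter $\varepsilon$ records whether $e_7$ acts semisimply on the center of the nilradical.
\end{proof}

To state the full result, we recall from \cite{FR} the Lie algebra
\[\lie{l}=(-e^{23},\ -2e^{12},\ 2e^{13},\ -e^{14}-e^{25}-e^{47},\ e^{15}-e^{34}-e^{57},\ 2e^{67},\ 0).\]

\begin{theorem}\label{thm:all}
A seven-dimensional unimodular Lie algebra has a calibrated $\Gtwo$-structure if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item[(i)] the twelve nilpotent Lie algebras of \cite{CF};
\item[(ii)] the solvable non-nilpotent Lie algebras with non-trivial center listed in \cite[Theorem~4.1]{FRS};
\item[(iii)] $\lie{l}$, or $\lie{sl}(2,\R)\oplus\lie{s}$ with $\lie{s}$ four-dimensional, solvable, centerless and unimodular;
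\item[(iv)] the Lie algebras of Theorem~\ref{thm:centerless}.
\end{enumerate}
\end{theorem}
\begin{proof}
The main theorems of \cite{CF}, \cite{FRS} and \cite{FR} state that (i), (ii) and (iii) are the complete lists of unimodular Lie algebras with a calibrated $\Gtwo$-structure that are, respectively, nilpotent, solvable non-nilpotent with non-trivial center, and non-solvable. Every other unimodular Lie algebra is solvable and centerless.
\end{proof}

\begin{corollary}\label{cor:lattices}
Let $G$ be a simply connected solvable Lie group of dimension seven with centerless Lie algebra $\lie{g}$. Then $G$ has both a lattice and a left-invariant calibrated $\Gtwo$-structure if and only if $\lie{g}\cong\lie{p}_8$, or $\lie{g}\cong\lie{a}_A$ where $\exp(tA)$ is conjugate in $\GL(6,\R)$ to an integer matrix for some $t\neq0$.
\end{corollary}
\begin{proof}
If $G$ has a lattice, then $\lie{g}$ is strongly unimodular: it acts without trace on each term of the lower central series of its nilradical \cite{Garland}. For $\lie{p}_1,\dotsc,\lie{p}_7$, the element $e_7$ has positive trace on the last nonzero term. The group of $\lie{p}_8$ has a lattice \cite{KathLauret}. For almost abelian groups, the stated condition on $\exp(tA)$ is equivalent to the existence of a lattice \cite{Bock}.
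\end{proof}

Fino, Mart\'in-Merch\'an and Raffero \cite{FMR} proved that there is no exact $\Gtwo$-structure on a strongly unimodular solvable Lie algebra, or on the Lie algebras $\lie{sl}(2,\R)\oplus\lie{s}$ of Theorem~\ref{thm:all}. For $\lie{l}$ they showed only that there is no lattice. We can now list all the exact examples.

\begin{corollary}\label{cor:exact}
Up to isomorphism, the unimodular Lie algebras with an exact $\Gtwo$-structure are $\lie{p}_4$, $\lie{p}_6$, $\lie{p}_7$ and $\lie{l}$.
\end{corollary}
\begin{proof}
For these four, the form $\phi$ of Table~\ref{table:forms} is exact, vanishes on $W=\Span{e_3,\dotsc,e_6}$, and has $\kappa$ definite. The form $e^{127}$ is exact as well: it is a multiple of $de^{12}$ on the first three and of $de^{27}$ on $\lie{l}$. So Lemma~\ref{lemma:linear}(iii) gives an exact $\Gtwo$-structure.

Conversely, let $\varphi$ be an exact $\Gtwo$-structure on a unimodular Lie algebra. As observed in \cite{CF}, a central vector $X\neq0$ would make the volume form $(X\hook\varphi)^2\wedge\varphi$ exact, which is impossible. The results of \cite{FMR} exclude $\lie{sl}(2,\R)\oplus\lie{s}$, $\lie{a}_A$ and $\lie{p}_8$.

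We exclude the others by Lemma~\ref{lemma:ideal}. On $\lie{p}_1^t$ the vector $e_1$ acts trivially on $W$, and on $\lie{p}_2^\varepsilon$ so does $e_2$. On $\lie{p}_5$ the vector $e_1$ acts on $W$ with rank one, so $(e_1\cdot u)^2=0$ for all $u$. On $\lie{p}_3$ the images of $e_1$ and $e_2$ in $\Lambda^2W^*$ are $\Span{e^{35},e^{36}+e^{45}}$ and $\Span{e^{34},e^{36}-e^{45}}$, which are semidefinite of opposite signs.
\end{proof}

\section*{Appendix}
Table~\ref{table:five} lists the non-abelian nilpotent Lie algebras of dimension five, with the weights of their diagonal derivations, their centers and their second cohomology.

Table~\ref{table:forms} gives the closed forms used in Theorem~\ref{thm:centerless} and Corollary~\ref{cor:exact}. Each entry shows $\phi$, then $(x\hook\phi)|_W$ for $x=x_1e_1+x_2e_2+x_7e_7$, and then $\kappa(x)$ as a multiple of $e^{3456}$.

\begin{table}[ht]
\caption{\label{table:five}Nilpotent Lie algebras of dimension five}
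\small
\[\begin{array}{|l|l|l|l|}
\hline
&\text{weights}&\text{center}&\text{basis of }H^2\\
\hline
\lie{m}_1=(0,0,12,0,0)&a,b,a+b,c,d&e_3,e_4,e_5&e^{13},e^{23},e^{14},e^{15},e^{24},e^{25},e^{45}\\
\lie{m}_2=(0,0,0,0,12+34)&a,c-a,b,c-b,c&e_5&e^{12},e^{13},e^{14},e^{23},e^{24}\\
\lie{m}_3=(0,0,0,12,13)&a,b,c,a+b,a+c&e_4,e_5&e^{14},e^{15},e^{23},e^{24},e^{35},e^{25}+e^{34}\\
\lie{m}_4=(0,0,12,13,0)&a,b,a+b,2a+b,c&e_4,e_5&e^{14},e^{23},e^{15},e^{25}\\
\lie{m}_5=(0,0,0,12,14+23)&a,b,2a,a+b,2a+b&e_5&e^{13},e^{14},e^{24},e^{15}-e^{34}\\
\lie{m}_6=(0,0,12,13,23)&a,b,a+b,2a+b,a+2b&e_4,e_5&e^{14},e^{15}+e^{24},e^{25}\\
\lie{m}_7=(0,0,12,13,14)&a,b,a+b,2a+b,3a+b&e_5&e^{23},e^{15},e^{25}-e^{34}\\
\lie{m}_8=(0,0,12,13,14+23)&a,2a,3a,4a,5a&e_5&e^{14},e^{15}+e^{24},e^{25}-e^{34}\\
\hline
\end{array}\]
\end{table}

\begin{table}[p]
\caption{\label{table:forms}Closed $3$-forms with $\kappa$ definite}
\small
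\[\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|l|}
\hline
\lie{p}_1^t&e^{135}-e^{146}-e^{236}-e^{245}+d(e^{34}-e^{56})\\
&x_1(e^{35}-e^{46})-x_2(e^{36}+e^{45})+x_7(6e^{34}+4e^{56})\\
&2x_1^2+2x_2^2+48x_7^2\\
\hline
\lie{p}_2^\varepsilon&e^{236}-e^{245}+d(e^{34}+e^{36}+e^{45}+e^{56})\\
&x_1(2e^{35}+e^{46})+x_2(e^{36}-e^{45})+x_7(3e^{34}+e^{36}+e^{45}-e^{56})\\
&-4x_1^2-2x_2^2-4x_7^2\\
\hline
\lie{p}_3&e^{146}+d(e^{34}+e^{36}+e^{56})\\
&x_1(e^{35}+e^{46})+x_2(e^{34}+e^{36}-e^{45})+x_7(5e^{34}+2e^{36}-e^{56})\\
&-2x_1^2-2x_2^2-6x_2x_7-10x_7^2\\
\hline
\lie{p}_4&d(e^{34}+e^{36}+e^{56})\\
&x_1(e^{35}+e^{46})+x_2(e^{34}+e^{36}-e^{45})+x_7(14e^{34}+6e^{36}-2e^{56})\\
&-2x_1^2-2x_2^2-16x_2x_7-56x_7^2\\
\hline
\lie{p}_5&e^{146}+d(e^{34}+e^{36}+e^{45}+e^{56})\\
&x_1(e^{35}+e^{46})+2x_2(e^{34}-e^{56})+x_7(-e^{34}+2e^{36}-e^{45}+2e^{56})\\
&-2x_1^2-8x_2^2+12x_2x_7-8x_7^2\\
\hline
\lie{p}_6&d(e^{34}+e^{35}+e^{46}-e^{56})\\
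&x_1(e^{36}+e^{45})+2x_2(e^{34}+e^{56})+2x_7(e^{34}+3e^{35}-e^{46}-e^{56})\\
&2x_1^2+8x_2^2+16x_7^2\\
\hline
\lie{p}_7&d(e^{34}+e^{36}+e^{45}+e^{56})\\
&x_1(e^{35}+e^{46})+2x_2(e^{34}-e^{36}+e^{45}-e^{56})+x_7(-e^{34}+4e^{36}-3e^{45}+2e^{56})\\
&-2x_1^2-16x_2^2+40x_2x_7-28x_7^2\\
\hline
\lie{p}_8&d(e^{34}+e^{56}+e^{35}-e^{46}+e^{36}+e^{45})\\
&(x_1+x_2)(e^{34}-e^{56})+(x_1-x_7)(e^{35}+e^{46})+(x_2-x_7)(e^{45}-e^{36})\\
&-2(x_1+x_2)^2-2(x_1-x_7)^2-2(x_2-x_7)^2\\
\hline
\lie{l}&d(e^{14}+e^{35}-e^{36}+e^{45}+e^{46})\\
&x_1(3e^{35}-2e^{36}-e^{46})-x_2(e^{34}+e^{56})+x_7(e^{35}+2e^{36}+2e^{45}-e^{46})\\
&6x_1^2+2x_2^2+10x_7^2\\
\hline
\end{array}\]
\end{table}

\clearpage
\end{document}
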